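# A Short Converse for Modulo-Sum Computation over an Erasure Multiple Access Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a receiver that must compute the modulo-sum of two independent messages sent over a binary multiple access channel. In each channel use it sees the first input alone with probability $\varepsilon$, the second input alone with probability $\varepsilon$, and their modulo-sum otherwise. Khisti, Hern and Narayanan proved that the capacity is at most $((1-3\varepsilon)^+ + 2-\varepsilon)/3$. We give a short proof of the stronger bound $(1+(1-3\varepsilon)^+)/2$. The proof compares the channel output, one symbol at a time, with the output that would be seen if the first user sent only zeros. It needs only elementary properties of entropy and treats all $\varepsilon$ at once. It follows that the capacity is $1/2$ for $\varepsilon\ge 1/3$. A separate coding argument shows that the threshold $1/3$ cannot be lowered.

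## I. Introduction

A relay or a fusion centre often needs only a function of the messages that reach it. In two-way relaying, for instance, the modulo-sum of the two messages is enough. Körner and Marton [1] showed that a common linear code can make such a sum cheaper to recover than the sources themselves. Nazer and Gastpar [2] developed this idea for multiple access channels (MACs).

Khisti, Hern and Narayanan [3] studied an erasure MAC that delivers the sum of its inputs only part of the time. Their main theorem is an upper bound on the computation rate that improves on the cut-set bound. The proof permutes the state sequence so as to exchange the positions of two states, and combines the entropy bounds for the two sequences with a genie-aided bound. The two sets of positions generally differ in size. The argument therefore restricts to typical state sequences, uses different permutations for $\varepsilon<1/3$ and $\varepsilon>1/3$, and handles $\varepsilon=1/3$ by monotonicity.

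Wang, Huang and Lin [4] later strengthened the bound using subset entropy inequalities such as those of [5], and deduced that delayed state feedback increases the capacity universally. We have had access only to the abstract of [4], so we do not claim that the values of our upper bounds improve on theirs.

In the present paper we prove the theorem of [3], in a stronger form, by adding two bounds on one mutual information and expanding the result as a telescoping sum. No permutation, typical set, case distinction or subset entropy inequality is needed. The whole proof is in Section IV.

The ingredients are known. From [3] we keep the genie-aided bound, the independence of the modulo-sum from each message, and the fact that $x$ and $x\oplus y$ determine $y$. The telescoping sum is the standard device behind the Csiszár–Körner identity [6]. The closest use of it that we know is by Zhu and Guo [7, Sec. IV-B], for erasure interference channels. Our contribution is to apply it, conditionally on the modulo-sum, to the outputs with and without the first user.

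## II. Problem Statement

We use the model of [3]. The channel has binary inputs $x,y$, a state $s\in\{0,1,2\}$, and output

$$
z=\begin{cases}x\oplus y,& s=0,\\ x,& s=1,\\ y,& s=2.\end{cases} \tag{1}
$$

The states are i.i.d. and independent of the messages. They take the values $0,1,2$ with probabilities $1-2\varepsilon,\ \varepsilon,\ \varepsilon$, where $0\le\varepsilon\le 1/2$.

The messages $w_1,w_2$ are independent and uniform on $\{0,1\}^{nR}$, and $u=w_1\oplus w_2$. The users send $x^n=f_n(w_1)$ and $y^n=g_n(w_2)$ for arbitrary maps $f_n,g_n$. The receiver estimates $u$ from $(z^n,s^n)$, with error probability $P_e$. The *modulo-sum capacity* $C$ is the supremum of the rates $R$ for which some sequence of codes has $P_e\to0$ as $n\to\infty$.

Entropies are in bits. We write $(r)^+=\max(r,0)$, $z_i^j=(z_i,\dots,z_j)$ and $z^j=z_1^j$.

## III. Main Results

### A. Upper Bound

**Theorem 1.** *For every $0\le\varepsilon\le1/2$,*

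$$
C\;\le\;\frac{1+(1-3\varepsilon)^+}{2}\;\le\;R^+:=\frac{(1-3\varepsilon)^+ +2-\varepsilon}{3}. \tag{2}
$$

The statement $C\le R^+$ is Theorem 1 of [3]. The second inequality in (2) is arithmetic, since its two sides differ by $\min(\varepsilon,1-2\varepsilon)/6$.

The idea behind the first inequality is as follows. The output has room for $n$ bits, of which $nR$ must describe $u$. If the first user sent only zeros, the output would still have about $nR$ bits of entropy or more, all independent of $u$. We show that restoring the first user lowers the entropy given $u$ by at most $(1-3\varepsilon)^+$ per symbol. So the output must hold about $2nR-n(1-3\varepsilon)^+$ bits in all.

The remaining results are supplements and are not used to prove Theorem 1.

### B. Refined Upper Bound

A few more lines of the same calculation give a better bound for small $\varepsilon$.

**Proposition 1.** *If $0\le\varepsilon\le1/3$, then $C\le(1-\varepsilon)/(1+\varepsilon)$.*

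With strictly causal state feedback, the rate $1/(1+2\varepsilon)$ is achievable [3, Prop. 2]. This exceeds $(1-\varepsilon)/(1+\varepsilon)$ when $\varepsilon>0$ and exceeds $1/2$ when $\varepsilon<1/2$. Thus feedback helps for every $0<\varepsilon<1/2$, in agreement with [4].

### C. Lower Bound

**Proposition 2.** *For every integer $k\ge1$,*

$$
C\ge\frac12+\frac{(1-2\varepsilon)^k-2\varepsilon^k}{2k}. \tag{3}
$$

The choices $k=1$ and $k\to\infty$ give the rates $1-2\varepsilon$ and $1/2$ of [3]. If $\varepsilon<1/3$, then $1-2\varepsilon>\varepsilon$, so the last term of (3) is positive for large $k$. Together with Theorem 1, this shows that

$$
C=\tfrac12\quad\text{if and only if}\quad \tfrac13\le\varepsilon\le\tfrac12 .
$$

### D. Numerical Comparisons

The table lists the bounds to three decimals.

| $\varepsilon$ | 0.1 | 0.25 | 0.3 | 1/3 | 0.4 |
|---|---|---|---|---|---|
| Upper bound $R^+$ of [3] | 0.867 | 0.667 | 0.600 | 0.556 | 0.533 |
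| Theorem 1 | 0.850 | 0.625 | 0.550 | 0.500 | 0.500 |
| Proposition 1 | 0.818 | 0.600 | 0.538 | 0.500 | n/a |
| Proposition 2, supremum over $k$ | 0.800 | 0.531 | 0.502 | 0.500 | 0.500 |
| Lower bound of [3] | 0.800 | 0.500 | 0.500 | 0.500 | 0.500 |

## IV. Upper Bound: Proof of Theorem 1

Fix a code and put $J=I(u;z^n\mid s^n)$. Let $v^n$ be the output that would result if user 1 sent only zeros. That is, $v_i=0$ if $s_i=1$, and $v_i=y_i$ otherwise.

### A. Two Bounds on the Mutual Information

Since $z^n$ consists of $n$ bits,

$$
J\le n-H(z^n\mid u,s^n). \tag{4}
$$

Revealing $w_1$ to the receiver gives

$$
J\le I(u;z^n\mid w_1,s^n)\le H(z^n\mid w_1,s^n)=H(v^n\mid w_1,s^n)=H(v^n\mid u,s^n). \tag{5}
$$

The first step holds because $u$ is independent of $(w_1,s^n)$. The third holds because $z^n\oplus v^n$ is a function of $(w_1,s^n)$. The last holds because $v^n$ is a function of $(w_2,s^n)$, and this pair is independent of $w_1$ and also independent of $u$.

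Adding (4) and (5), we obtain

$$
2J\le n+\Delta,\qquad\text{where}\quad \Delta=H(v^n\mid u,s^n)-H(z^n\mid u,s^n). \tag{6}
$$

### B. Replacing One Symbol at a Time

Let $t_i=\big(u,\,v^{i-1},\,z_{i+1}^n,\,(s_j)_{j\ne i}\big)$. Then

$$
\begin{aligned}
\Delta&=\sum_{i=1}^n\Big[H(v^{i},z_{i+1}^n\mid u,s^n)-H(v^{i-1},z_{i}^n\mid u,s^n)\Big]\\
&=\sum_{i=1}^n\Big[H(v_i\mid t_i,s_i)-H(z_i\mid t_i,s_i)\Big].
\end{aligned} \tag{7}
$$

The first sum telescopes. The second line follows from the chain rule, on cancelling the common term $H(v^{i-1},z_{i+1}^n\mid u,s^n)$.

The triple $(x_i,y_i,t_i)$ is a function of the messages and the states $s_j$ with $j\neq i$, so it is independent of $s_i$. In the states $0,1,2$ the pair $(v_i,z_i)$ equals $(y_i,x_i\oplus y_i)$, $(0,x_i)$ and $(y_i,y_i)$ respectively. Averaging over $s_i$, the $i$th term of (7) equals

$$
(1-2\varepsilon)\big[H(y_i\mid t_i)-H(x_i\oplus y_i\mid t_i)\big]-\varepsilon H(x_i\mid t_i). \tag{8}
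$$

Since $x_i$ and $x_i\oplus y_i$ determine $y_i$, the bracket is at most $H(x_i\mid t_i)$. Hence (8) is at most $(1-3\varepsilon)H(x_i\mid t_i)\le(1-3\varepsilon)^+$, and (6) gives

$$
2J\le n+n(1-3\varepsilon)^+ .
$$

By Fano's inequality, $nR=H(u\mid s^n)\le J+1+nRP_e$. Dividing by $n$ and letting $n\to\infty$ with $P_e\to0$ yields $2R\le 1+(1-3\varepsilon)^+$. ∎

## V. Refined Upper Bound: Proof of Proposition 1

We use the step in [7, Eqs. (21)–(23)]. Let $\varepsilon\le1/3$ and split the coefficient $1-2\varepsilon$ in (8) as $\varepsilon+(1-3\varepsilon)$. Bound the bracket by $H(x_i\mid t_i)$ in the first part and by $H(y_i\mid t_i)$ in the second. Then (8) is at most

$$
(1-3\varepsilon)H(y_i\mid t_i)=\frac{1-3\varepsilon}{1-\varepsilon}\,H(v_i\mid t_i,s_i)\le\frac{1-3\varepsilon}{1-\varepsilon}\,H(v_i\mid v^{i-1},u,s^n),
$$

where the inequality holds because conditioning reduces entropy. Summing over $i$ gives $\Delta\le\frac{1-3\varepsilon}{1-\varepsilon}H(v^n\mid u,s^n)$. By the definition of $\Delta$ and by (5),

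$$
H(z^n\mid u,s^n)\ge\frac{2\varepsilon}{1-\varepsilon}\,H(v^n\mid u,s^n)\ge\frac{2\varepsilon}{1-\varepsilon}\,J .
$$

Substituting into (4) gives $J\le n(1-\varepsilon)/(1+\varepsilon)$, and Fano's inequality finishes the proof as before. ∎

## VI. Lower Bound: Proof of Proposition 2

The scheme superposes a decode-and-forward layer and a compute-and-forward layer. It is a channel counterpart of the Ahlswede–Han source code [8] in the multi-letter form proposed by Kakishima and Watanabe and analysed by Tsujino and Watanabe [9].

We use two standard coding theorems.

1. On a discrete memoryless MAC with independent inputs $p,q$ and output $o$, all rate pairs with $R_1<I(p;o\mid q)$, $R_2<I(q;o\mid p)$ and $R_1+R_2<I(p,q;o)$ are achievable [10, Sec. 15.3].
2. Binary linear codes achieve every rate below $1-e$ on the binary erasure channel with erasure probability $e$ [11].

### A. Encoding

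Group the channel uses into $m$ blocks of length $k$. In each block the users send

$$
x^k=(a,\dots,a)\oplus(0,p),\qquad y^k=(b,\dots,b)\oplus(0,q),
$$

where $a,b\in\{0,1\}$ and $p,q\in\{0,1\}^{k-1}$.

Each message $w_j$ is split in the same way into two parts $w_j'$ and $w_j''$. A MAC code maps $w_1'$ and $w_2'$ to the sequences of $p$'s and $q$'s. The second parts are sent as $a^m=w_1''G\oplus d_1$ and $b^m=w_2''G\oplus d_2$. Here $G$ is a common generator matrix, and $d_1,d_2$ are independent uniform dithers known to the receiver.

### B. Decode-and-Forward Layer

The receiver first ignores the dithers. The bits $a,b$ then act as independent uniform noise, so the channel from $(p,q)$ to $o=(z^k,s^k)$ is a memoryless MAC.

Take $p,q$ independent and uniform. Then $x^k,y^k$ are independent and uniform, so $H(z^k\mid s^k)=k$. Given $(p,q,s^k)$, each output symbol reveals one of $a\oplus b$, $a$, $b$, according to its state. The block thus has entropy one if all $k$ states agree, and entropy two otherwise. They agree with probability $\theta=(1-2\varepsilon)^k+2\varepsilon^k$, so

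$$
I(p,q;o)=k-2+\theta .
$$

The quantities $I(p;o\mid q)$ and $I(q;o\mid p)$ are equal by symmetry. Their sum is at least $I(p,q;o)$, because $p$ and $q$ are independent. Both $w_1'$ and $w_2'$ can therefore be decoded at any common rate below $(k-2+\theta)/2$ bits per block. For $k=1$ this layer is empty.

### C. Compute-and-Forward Layer

After removing $p$ and $q$, the receiver learns $a\oplus b$ in a block unless its states are all $1$ or all $2$. Subtracting the dithers, it sees $(w_1''\oplus w_2'')G$ through an erasure channel with erasure probability $2\varepsilon^k$. It can thus decode $w_1''\oplus w_2''$ at any rate below $1-2\varepsilon^k$ bits per block.

By the union bound, the error probability averaged over the dithers tends to zero. For each $m$, some fixed choice of dithers does at least as well as the average. Adding the rates of the two layers and dividing by $k$ gives (3). ∎

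## VII. Conclusions

We have derived the upper bound of Khisti, Hern and Narayanan from a symbol-by-symbol comparison of two output sequences. The argument gives a smaller bound for every $0<\varepsilon<1/2$. It also shows that decoding both messages is optimal for $\varepsilon\ge1/3$, and a layered scheme shows that this fails for every smaller $\varepsilon$. For $0<\varepsilon<1/3$ our upper and lower bounds do not meet, and we leave the exact capacity in this range open.
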